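\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\hyp}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Optimal Coloring Oracle for Average Case Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring oracle reports the color of any requested vertex of a $q$-colorable $k$-uniform hypergraph, and its answers must always fit one legal coloring. Marcussen, Pyne, Rubinfeld, Shapira and Tauber [RANDOM'25] showed that for $q=2$ and fixed $k\ge3$ there is an oracle that takes constant time on average over all inputs. Their constant is doubly exponential in $k$.

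We determine the optimal dependence on $k$, for every number of colors. Let $m(k,q)$ be the least number of edges in a $k$-uniform hypergraph that is not $q$-colorable. We prove that the optimal average number of edge probes per query is $\Theta_q(m(k,q))$. The upper bound needs no memory between queries, and the lower bound allows unlimited memory. For two colors the cost is therefore, up to an absolute constant factor, the Property~B function of Erd\H{o}s and Hajnal, which is $O(k^22^k)$.

We also give an oracle making $O(k^4q^k\log^2q)$ probes, where both $k$ and $q$ may grow polynomially with the number of vertices. For graphs this is optimal up to a factor of $O(\log^2q)$.
\end{abstract}

\section{Introduction}

Coloring is hard in the worst case and often easy on a typical input. A \emph{$k$-graph} is a hypergraph all of whose edges have $k$ vertices. A $q$-coloring of its vertices is \emph{legal} if no edge is monochromatic. Deciding whether a legal coloring exists is NP-hard already for $k=3$ and $q=2$ \cite{Lovasz}. On the other hand, Turner \cite{Turner} showed how to color almost all $q$-colorable graphs, and Dyer and Frieze \cite{DF} colored all of them in polynomial average time. Person and Schacht \cite{PS} did the same for $2$-colorable $3$-graphs, and Lee, Molla and Nagle \cite{LMN} for $2$-colorable $k$-graphs.

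Marcussen, Pyne, Rubinfeld, Shapira and Tauber \cite{MPRST25} then proved a much stronger, local statement. For fixed $k\geq3$, the color of any one vertex of a $2$-colorable $k$-graph can be found in constant average time, with all answers consistent. The constant they obtain is $2^{2^{O(k)}}$. In later work \cite{MPRST26} the same authors colored $q$-colorable graphs in optimal average time $\Theta(qn)$ for $q\le n^{1/37}$. They also gave a local computation algorithm for graphs that makes $\mathrm{poly}(q)$ probes on average. In this paper we ask what a local answer really costs, for all $k\ge 2$ and $q\ge 2$.

\subsection{An Optimal Coloring Oracle}

Let $\T_n$ be the set of $q$-colorable $k$-graphs on $V=[n]$. A \emph{probe} asks whether a given $k$-tuple is an edge. A tuple with a repeated vertex is never an edge. The next definition is that of \cite{MPRST25}, extended to $q$ colors and with no limit on memory.

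\begin{definition}[Coloring oracle]
A coloring oracle is a randomized algorithm that has probe access to some $\hyp\in\T_n$ and, when called on a vertex, returns a color in $[q]$. For every $\hyp\in\T_n$ and every sequence of calls, the answers must agree with one legal $q$-coloring of $\hyp$ with probability $1$. The oracle is \emph{memoryless} if its calls share neither memory nor random bits.
\end{definition}

For an oracle $\A$, let $P_\A(\hyp)$ be the expected number of probes in a call, maximized over the requested vertex and over the sequence of earlier calls. Let $P_\A(n)$ be the average of $P_\A(\hyp)$ over $\T_n$. Define $T_\A(n)$ in the same way for running time. Drawing a random vertex takes unit time, and writing down a probe takes time $O(k)$. An oracle may contain tables that depend on $k$ and $q$ only.

The answer involves a function introduced by Erd\H{o}s and Hajnal \cite{EH}. Let $m(k,q)$ be the least number of edges in a $k$-graph that is not $q$-colorable. Throughout, $C$ is a sufficiently large absolute constant, and constants in $O(\cdot)$ are absolute unless a subscript says otherwise. Our main result is the following.

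\begin{theorem}\label{thm:main}
For all $k,q\ge2$ and $n\ge q^{Ck}$ there is a memoryless coloring oracle $\A$ with
\[
P_\A(n)=O_q\big(m(k,q)\big)\qquad\text{and}\qquad T_\A(n)=O_q\big(k\cdot m(k,q)\big).
\]
\end{theorem}

In particular, constant average time is possible for every fixed $k$ and $q$. The number of probes is best possible.

\begin{theorem}\label{thm:lower}
For all $k,q\ge2$ and $n\ge q^{Ck}$, every coloring oracle $\A$ satisfies
\[
P_\A(n)\ \ge\ \frac{m(k,q)}{4\min\{k,q^2\}}\ \ge\ \frac{q^k}{24k^2}.
\]
\end{theorem}

So in the setting of \cite{MPRST25}, where $q=2$, the optimal number of probes is $\Theta(m(k,2))$. By results of Radhakrishnan and Srinivasan \cite{RS} and of Erd\H{o}s \cite{Erdos}, this lies between $\Omega(2^k\sqrt{k/\log k})$ and $O(k^22^k)$. We do not determine the order of $m(k,2)$ itself. The conjecture of Erd\H{o}s and Lov\'asz \cite{EL} that $m(k,2)=\Theta(k2^k)$ is, by our two theorems, equivalent to the statement that the best oracle makes $\Theta(k2^k)$ probes.

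\subsection{Many Colors and Classical Algorithms}

The constant in Theorem \ref{thm:main} depends on $q$. A simpler oracle gives a bound that is explicit in both parameters.

\begin{theorem}\label{thm:uniform}
For all $k,q\ge2$ and $n\ge(kq)^C$ there is a memoryless coloring oracle $\A$ with $P_\A(n)=O(k^4q^k\log^2q)$.
\end{theorem}

For graphs, Theorems \ref{thm:lower} and \ref{thm:uniform} place the optimum between $\Omega(q^2)$ and $O(q^2\log^2q)$. We leave this gap open. For comparison, the method of \cite{MPRST26} certifies a sample of $\Omega(q^9\log q)$ vertices. Their certificate can be checked in time polynomial in $q$, whereas the oracle of Theorem \ref{thm:uniform} uses exhaustive search on its sample. Our improvement for growing $q$ is thus in probes and not in time.

The same oracle can color the entire input. This extends the linear bounds of \cite{MPRST25,MPRST26} to all $k$ and $q$.

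\begin{theorem}\label{thm:global}
For all $k,q\ge2$ and $n\ge q^{Ck}$ there is a randomized algorithm that legally colors every $\hyp\in\T_n$ and makes $O(qn)$ expected probes on average. Its average expected running time is $O(kqn)$ once $n$ is large in terms of $k$ and $q$.
\end{theorem}

\subsection{Key New Idea and Comparison to Prior Works}

We keep the general plan of \cite{MPRST25,MPRST26}, which has its roots in \cite{Turner}. One finds a small \emph{core} whose coloring is forced, propagates this coloring in two steps, and falls back on exhaustive search for rare inputs. As in \cite{MPRST25}, consistency comes from always answering according to the lexicographically first legal coloring. The passage from a planted model to the uniform distribution follows \cite{DF,MPRST25}. What is new is the way the core is found.

The natural attempt is to embed an extremal non-$q$-colorable hypergraph in the input and use it to refute every wrong coloring. But half of its edges will be missing. We therefore use an extremal $(k-3)$-graph and \emph{simulate} each edge $g$ by many edges $g\cup\{y,x,z\}$, where $y,x,z$ range over two reference sets. If each color is known to be well represented on the reference sets, these edges show that $g$ is not monochromatic. They can be checked by the codegree criterion of \cite{ADLRY}, which was also used for coloring in \cite{MPRST26}.

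To lose only a constant factor, the reference sets must have constant size. We must then prove that a set of size $t$ is colored in a balanced way, with far fewer than $m(k,q)$ edges. Lemma \ref{lem:gadget} does so with $m(k,q)/t^{10}$ edges, by applying a random restriction to an arbitrary extremal hypergraph. Those edges are simulated in turn, using reference sets of size $t^2$, and so on. The costs of the scales form a convergent series. The argument uses neither the structure of the extremal hypergraph nor any regularity of $m(k,q)$ as a function of $k$ (on which see the question in \cite{CP}).

\subsection{Paper Overview}

Section \ref{sec:good} defines cores and good hypergraphs, and states Lemma \ref{lem:good}, which says that almost all inputs are good. Section \ref{sec:oracle} turns any procedure for finding cores into an oracle. Section \ref{sec:simple} gives a simple such procedure and proves Theorems \ref{thm:uniform} and \ref{thm:global}. Section \ref{sec:optimal} gives the optimal one and proves Theorem \ref{thm:main}. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and Lemma \ref{lem:good} in Section \ref{sec:proofgood}.

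\section{Cores and Good Hypergraphs}\label{sec:good}

Set
\[
b=\lceil10\log_2(kq)\rceil,\qquad \ell=k-2+b,\qquad \eps=\frac1{100kq}.
\]
A \emph{core} of a $k$-graph is a tuple $K=(K_1,\dots,K_q)$ of disjoint sequences, each of $\ell$ distinct vertices, such that every legal $q$-coloring is constant on each $K_a$ and takes $q$ different values on them.

Given a coloring $\sigma$, call a set \emph{mixed} if $\sigma$ is not constant on it. Let $\G_N$ be the following random $k$-graph on $[N]$. Choose $\sigma\in[q]^N$ uniformly, and make each mixed $k$-set an edge independently with probability $1/2$. We call the elements of $[N]$ \emph{labels}.

\begin{definition}[Finder]
An \emph{$(N,Q,\tau)$-finder} is a deterministic algorithm that makes at most $Q$ probes to a $k$-graph on $[N]$, runs in time at most $\tau$, where $\tau\ge N$, and either gives up or outputs a tuple $K$. We require that:
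\begin{itemize}
\item[(i)] on every input, an output $K$ is a core of the $k$-graph formed by the edges that the algorithm has seen;
\item[(ii)] on $\G_N$, it produces an output with probability at least $3/4$.
\end{itemize}
\end{definition}

In Sections \ref{sec:good}, \ref{sec:oracle} and \ref{sec:proofgood} we fix such a finder and assume that
\begin{equation}\label{eq:n}
n\ge(Nkq)^{C_0},
\end{equation}
where $C_0$ is a sufficiently large absolute constant. Note that $N\ge q\ell\ge k$.

A \emph{run} on $\hyp$ chooses a uniformly random map $\phi:[N]\to V$ and executes the finder, answering a probe $e$ by probing $\phi(e)$. The run \emph{succeeds} if the finder outputs some $K$ and $\phi$ is injective on $K$. In that case $\phi(K)$ is a core of $\hyp$, because a legal coloring of $\hyp$ pulls back to a legal coloring of the edges seen. Let $p(\hyp)$ be the probability of success.

Next we describe how colors spread from a core. The \emph{spokes} of a sequence $(v_1,\dots,v_\ell)$ are the $b$ sets $\{v_1,\dots,v_{k-2},v_j\}$ with $k-1\le j\le\ell$. A vertex is \emph{sorted into $a$} by $K$ if, for every $a'\ne a$, it forms an edge with a spoke of $K_{a'}$. Testing this for all $a$ takes $qb$ probes. Let $S_a$ be the set of vertices sorted into $a$, and let $U_K$ be the number of unsorted vertices outside $K$.

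A vertex is \emph{settled at $a$} if it lies in $K_a\cup S_a$, or if for every $a'\ne a$ it forms an edge with $k-1$ vertices of $S_{a'}$. If $K$ is a core, then every legal coloring gives such a vertex the color of $K_a$. Let $z(\hyp)=n$ if $p(\hyp)=0$. Otherwise let $z(\hyp)$ be the largest number of unsettled vertices over all cores of $\hyp$.

A partition $V_1,\dots,V_q$ of $V$ is \emph{even} if the class sizes differ by at most $n^{3/4}$. A vertex $v$ is \emph{weak} if, for some class $V_a$ not containing it, $v$ forms an edge with fewer than a third of the $(k-1)$-subsets of $V_a$.

\begin{definition}[Good $k$-graphs]\label{def:good}
A $k$-graph $\hyp$ is \emph{good} if it has a legal coloring whose classes $V_1,\dots,V_q$ form an even partition such that:
\begin{itemize}
\item[(i)] $p(\hyp)\ge1/2$;
\item[(ii)] $U_K\le\eps n$ for every choice of sequences $K_a$ of $\ell$ distinct vertices in $V_a$;
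\item[(iii)] no vertex is weak.
\end{itemize}
\end{definition}

\begin{claim}\label{cl:spread}
Let $V_1,\dots,V_q$ be an even partition given by a legal coloring. Let $K$ be a core with $U_K\le\eps n$, indexed so that $K_a\subseteq V_a$. Then $|S_a|\ge n/(2q)$ for every $a$. Moreover, if $v\notin V_a$ is not weak, then $v$ forms an edge with at least a fifth of the tuples in $S_a^{k-1}$.
\end{claim}

\begin{proof}
We have $S_a\subseteq V_a$ and $|V_a|\ge0.9n/q$. At most $\eps n+q\ell\le2\eps n$ vertices are unsorted, so $|V_a\setminus S_a|\le|V_a|/(45k)$. This gives the first assertion. The fraction of tuples in $V_a^{k-1}$ that form an edge with $v$ is at least $\frac13(1-k^2/|V_a|)\ge\frac14$. The fraction that lie outside $S_a^{k-1}$ is at most $\frac1{45}$, and $\frac14-\frac1{45}>\frac15$.
\end{proof}

In particular, such a core settles every vertex that is not weak. Hence a good $k$-graph has $z(\hyp)=0$ and is \emph{uniquely colorable}, that is, it has one legal coloring up to renaming the colors. The next lemma says that the other inputs are negligible, even when weighted by the cost of exhaustive search.

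\begin{lemma}\label{lem:good}
If $\hyp$ is uniform in $\T_n$, then $\E\big[q^{z(\hyp)}\one_{\hyp\text{ is not good}}\big]\le\exp(-n^{2/3})$.
\end{lemma}

\section{From a Finder to a Coloring Oracle}\label{sec:oracle}

Let $c^*$ be the lexicographically first legal coloring of $\hyp$. Its colors make their first appearances in increasing order. So $c^*(u)$ is the number of color classes that meet $[j]$, where $j$ is the first vertex in the class of $u$. The oracle computes this number.

\begin{algorithm}[H]
\caption{\textsc{Oracle}$(\hyp,u)$}
\begin{enumerate}
\item Perform runs until one succeeds, and let $K$ be the resulting core. After $n$ failed runs, go to Step 5.
\item \emph{Round} $i$ is generated when it is first needed, and is kept until the end of this call. It draws $8kq$ independent random vertices and tries to sort them by $K$. If at least $k-1$ are sorted into $a$, let $f_{i,a}$ be the tuple of the first $k-1$.
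\item To \emph{classify} a vertex $v$, start with the list $[q]$. For $i=1,2,\dots$, and for each listed $a$ such that $f_{i,a}$ exists, probe $(v,f_{i,a})$ and delete $a$ if this is an edge. When one index remains, it is the class of $v$. If $n$ rounds do not suffice, go to Step 5.
\item Classify $u$. Then classify $1,2,\dots$ until reaching a vertex $j$ in the class of $u$. Return the number of different classes among $1,\dots,j$.
\item Try all maps $\phi:[N]\to V$. If one yields a core, give color $a$ to the vertices that this core settles at $a$. Try all colorings of the remaining vertices. In each legal coloring obtained, rename the colors in order of first appearance. Return the color of $u$ in the lexicographically first result.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:oracle}
\textsc{Oracle} is a memoryless coloring oracle with
\[
P_{\textsc{Oracle}}(n)=O\big(Q+kq^2\log^2(kq)\big),\qquad T_{\textsc{Oracle}}(n)=O\big(\tau+k^2q^2\log^2(kq)\big).
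\]
\end{lemma}

\begin{proof}
We first check that the answer is always $c^*(u)$. Every legal coloring gives the vertices of $f_{i,a}$ the color of $K_a$. So if Step 3 assigns class $a$ to $v$, then $c^*(v)$ is the color of $K_a$, and Step 4 returns $c^*(u)$. Step 5 examines every legal coloring up to renaming, so it also returns $c^*(u)$.

Suppose that $\hyp$ is good. Step 1 makes at most two runs in expectation. Fix the core it finds. By Claim \ref{cl:spread}, the expected number of vertices that a round sorts into $a$ is at least $4k$. By Chebyshev's inequality, $f_{i,a}$ exists with probability at least $1/2$, and in that case it is uniform in $S_a^{k-1}$. So for $v\notin V_a$, each round independently deletes $a$ from the list of $v$ with probability at least $1/10$. Consequently $v$ needs more than $x$ rounds with probability at most $q(0.9)^x$, and classifying $v$ takes $O(q)$ probes in expectation, apart from generating the rounds.

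Let $L=L(\hyp)$ be the least integer such that $[L]$ meets all $q$ classes. Only vertices of $\{u\}\cup[L]$ are classified. The expected number of rounds is therefore $O(\log(qL))$, and each costs $8kq^2b$ probes. For every $u$, the expected number of probes in Steps 1--4 is thus
\begin{equation}\label{eq:cost}
O\big(Q+qL+kq^2b\log(qL)\big).
\end{equation}
Goodness is invariant under permutations of $V$, and each class has at least $n/(2q)$ vertices. So for a uniformly random good $\hyp$ we have $\Pr[L>x]\le q(1-\frac1{2q})^x$, and $\E L=O(q\log q)$. By Jensen's inequality the average of \eqref{eq:cost} is $O(Q+kq^2\log^2(kq))$. A run takes time $O(\tau+q^2\ell^2)$, including the test of injectivity, and the rest takes time $O(k)$ per probe. This gives the stated time bound for these steps.

It remains to account for Step 5 and for inputs that are not good. On any input, a whole call uses at most $n^{O(N)}q^{z(\hyp)}Q$ probes and $n^{O(N)}q^{z(\hyp)}\tau$ time. By \eqref{eq:n}, the factor $n^{O(N)}$ is at most $\exp(n^{1/2})$. A good input has $z(\hyp)=0$ and reaches Step 5 with probability at most $2^{-n}+nq(0.9)^n$. The other inputs are covered by Lemma \ref{lem:good}. Both contributions are $O(Q)$ probes and $O(\tau)$ time.
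\end{proof}

\section{A Simple Finder}\label{sec:simple}

Our first finder probes a sparse family of $k$-sets and checks unique colorability by exhaustive search.

\begin{lemma}\label{lem:simple}
For all $k,q\ge2$ there is an $(N,Q,\tau)$-finder with $N=O(k^2q\log q)$ and $Q=O(k^4q^k\log^2q)$, where $\tau$ depends only on $k$ and $q$.
\end{lemma}

\begin{proof}
Let $C_1$ be a large absolute constant, and set
\[
s=\lceil C_1k^2\log q\rceil,\quad N=qs,\quad \theta=\frac1{1000k},\quad h=\lceil(1-\theta)s\rceil,\quad \rho=\min\Big\{1,\ ks\Big/\binom{h-1}{k-1}\Big\}.
\]
Let $\cP$ contain each $k$-subset of $[N]$ independently with probability $\rho$. Since $h-k\ge(1-2\theta)s$,
\[
\E|\cP|\le sN\binom{N-1}{k-1}\Big/\binom{h-1}{k-1}\le s^2q^k(1-2\theta)^{-k}\le2s^2q^k .
\]
The finder gives up if $|\cP|>20s^2q^k$, which has probability at most $0.1$. Otherwise it probes all of $\cP$. If the $k$-graph $F$ of edges found is uniquely colorable, with $q$ classes of size at least $\ell$, it outputs $\ell$ labels from each class. Any output is a core of $F$. We show that on $\G_N$ there is an output with probability more than $3/4$. By averaging, we may then fix $\cP$.

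By Chernoff's bound, with probability at least $0.99$ every class of $\sigma$ has size between $h$ and $(1+\theta)s$. Fix such a $\sigma$, and note that $h\geq\ell$. We claim that with probability at least $0.99$, every mixed $h$-set contains an edge of $F$.

Let $A$ be an $h$-set whose largest intersection with a class has size $h-j$, where $j\ge1$. It omits at most $2\theta s+j$ labels of that class. So the number of such sets is at most
\[
q(N+1)^{2j}(e/\theta)^{2\theta s}\le q(N+1)^{2j}e^{s/100}.
\]
Each of the $j$ other labels of $A$ lies in a class that meets $A$ in at most $h/2$ labels, and hence lies in at least $\frac12\binom{h-1}{k-1}$ mixed $k$-subsets of $A$. Thus $A$ has at least $\frac j{2k}\binom{h-1}{k-1}$ mixed $k$-subsets. The probability that none is in $F$ is at most
\[
\exp\Big(-\frac j{4k}\min\Big\{ks,\binom{h-1}{k-1}\Big\}\Big)\le e^{-js/9}.
\]
Here we used $h-1\ge0.99s$ for $k=2$, and $\binom{h-1}{k-1}\ge ks$ for $k\ge3$. A union bound proves the claim.

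Assume the conclusion of the claim, and let $\chi$ be a legal coloring of $F$. Call a color \emph{large} if $\chi$ uses it at least $h$ times. Each large color is confined to one class of $\sigma$. No class holds two of them, since $2h>(1+\theta)s$. Suppose that exactly $x\ge1$ colors are not large. Then $x$ classes hold no large color. These contain at least $xh$ labels, while the $x$ available colors cover fewer than $xh$, a contradiction. So all colors are large, and $\chi$ equals $\sigma$ up to renaming.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Apply Lemma \ref{lem:oracle} to the finder of Lemma \ref{lem:simple}. Condition \eqref{eq:n} follows from $n\ge(kq)^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Use the same finder. In Step 4 of \textsc{Oracle}, classify all $n$ vertices and output their classes. If Step 5 is reached, output the whole of $c^*$ instead. The proof of Lemma \ref{lem:oracle} applies with $n$ in place of $L$ in \eqref{eq:cost}. This gives $O(qn)$ probes, since $Q\le n$, and time $O(\tau+kqn)$.
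\end{proof}

\section{An Optimal Finder}\label{sec:optimal}

Write $m=m(k,q)$. A random coloring gives the lower bound, and the complete $k$-graph on $q(k-1)+1$ vertices gives the upper bound, in
\begin{equation}\label{eq:m}
q^{k-1}\le m\le(eq)^k .
\end{equation}
The aim of this section is the following lemma.

\begin{lemma}\label{lem:optimal}
For every $q\geq2$ and $k\ge k_0(q)$ there is an $(N,Q,\tau)$-finder with $N\le q^{O(k)}$, $Q=O_q(m)$ and $\tau=O_q(km)$.
\end{lemma}

Put $r=k-3$. Fix an $r$-graph $G_0$ with at most $m$ edges that is not $q$-colorable. One is obtained by deleting three vertices from each edge of an extremal $k$-graph.

Let $s_1$ be an integer that is large in terms of $q$, and let $k$ be large in terms of $q$ and $s_1$. Define $s_{i+1}=s_i^2$ and $t_i=s_i^8$, and let $d$ be the last index with $s_d\le r^{1/2}$. Then
\[
t_{i+1}=t_i^2,\qquad r^{1/4}<s_d\le r^{1/2},\qquad r^2<t_d\le r^4 .
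\]
A set is \emph{$s$-balanced} under a coloring if no color occupies more than a $(1/q+1/s)$-fraction of it. Every color then occupies at least a $(1/q-(q-1)/s)$-fraction. We say \emph{balanced} for $2q^2$-balanced. On a balanced set every color occupies at least a $1/(2q)$-fraction, and an $s_i$-balanced set is balanced.

\subsection{Forcing a Small Set to Be Balanced}

We start with a form of Erd\H{o}s's random construction \cite{Erdos}.

\begin{claim}\label{cl:hit}
Let $|Z|=t\ge4$, let $j\ge0$ be an integer, and let $0<\beta\le\alpha-j/t$ with $\alpha\le1$. There is a family of at most $t\beta^{-j}$ subsets of $Z$ of size $j$ such that every subset of $Z$ of size at least $\alpha t$ contains one of them.
\end{claim}

\begin{proof}
A random $j$-set lies in a given set of size at least $\alpha t$ with probability at least $(\alpha-j/t)^j\ge\beta^j$. So $\lfloor t\beta^{-j}\rfloor$ independent choices fail with probability at most $2^te^{-(t-1)}<1$.
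\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:gadget}
For each $1\le i\le d$ there is an $r$-graph $B_i$ with at most $m\,t_i^{-10}$ edges, and a set $Z_i$ of $t_i$ of its vertices, such that $Z_i$ is $s_i$-balanced under every legal $q$-coloring of $B_i$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. Write $s=s_i$ and $t=t_i=s^8$.

For $i=d$, take the family of Claim \ref{cl:hit} with $j=r$, $\alpha=1/q+1/s$ and $\beta=1/q+1/(2s)$. This is allowed since $r/t<s^{-4}$. As $r\ge s^2$, the number of edges is at most
\[
tq^r(1+1/s)^{-r}\le m\,s^8e^{-s/2}\le m\,t^{-10}.
\]

Now let $i<d$, so that $s\le r^{1/4}$. Take disjoint copies of $B_{i+1},\dots,B_d$, a new set $Z_i$ of size $t$, and the vertex set of $G_0$. So far there are at most $mt^{-10}/2$ edges. Call a coloring \emph{skewed} if it is legal on these copies and color $1$ occupies more than a $(1/q+1/s)$-fraction of $Z_i$. Renaming colors preserves legality, so it suffices to add edges that make every skewed coloring illegal.

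Set
\[
\alpha_1=\frac1q+\frac1{2s},\qquad \alpha_\gamma=\frac1q-\frac q{s^2}\quad(2\le\gamma\le q),\qquad \Lambda=\sum_{\gamma}\alpha_\gamma .
\]
The saving will come from the fact that $1+1/(4s)\le\Lambda\le2$.

For each color $\gamma$ and each $0\le j\le r$, we choose a family $\cP_{\gamma,j}$ of $j$-sets such that, under every skewed coloring, some member has color $\gamma$ throughout. We obtain it from Claim \ref{cl:hit} as follows.
\begin{itemize}
\item If $j\le s^3$ and $\gamma=1$, use $Z_i$ with $\alpha=1/q+1/s$ and $\beta=\alpha_1$.
\item If $j\le s^3$ and $\gamma\ge2$, use $Z_{i+1}$ with $\alpha=1/q-(q-1)/s^2$ and $\beta=\alpha_\gamma$.
\item If $j>s^3$, take the least $l>i$ with $t_l\ge4qj$, which exists since $t_d>r^2$. Use $Z_l$ with $\alpha=1/(2q)$ and $\beta=1/(4q)$. Note that $t_l\le\max\{t^2,(4qj)^2\}\le2^j$.
\end{itemize}
In the first two cases the family has size at most $t^2\alpha_\gamma^{-j}$, and in the last at most $(8q)^j$. Hence, for all $j$,
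\begin{equation}\label{eq:pad}
|\cP_{\gamma,j}|\le t^2\alpha_\gamma^{-j}+2^{-s^3}(16q)^j .
\end{equation}

We now restrict $G_0$ at random. Independently for each vertex, \emph{assign} it color $\gamma$ with probability $\alpha_\gamma s^2/r$, and leave it \emph{free} with the remaining probability $1-\Lambda s^2/r$. For an edge $g$ of $G_0$, let $g^\circ$ be its set of free vertices and let $j(g)=r-|g^\circ|$. Call a pair $(g,\gamma)$ \emph{live} if no vertex of $g$ is assigned a color other than $\gamma$. For each live pair, add the edges $g^\circ\cup f$ for all $f\in\cP_{\gamma,j(g)}$.

These edges do the job for every outcome of the restriction. Let $\chi$ be skewed. Color $G_0$ by giving the assigned vertices their assigned colors and the free vertices their colors under $\chi$. Some edge $g$ is then monochromatic, say in color $\gamma$. So $(g,\gamma)$ is live, and $\chi$ gives color $\gamma$ to all of $g^\circ$. It also gives color $\gamma$ to all of some $f\in\cP_{\gamma,j(g)}$. The added edge $g^\circ\cup f$ is monochromatic.

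It remains to count the added edges. For every $w>0$, independence gives
\[
\E\big[\one_{(g,\gamma)\text{ live}}\,w^{j(g)}\big]=\Big(1+\frac{s^2}r(\alpha_\gamma w-\Lambda)\Big)^r\le\exp\big(s^2(\alpha_\gamma w-\Lambda)\big).
\]
Apply this with $w=1/\alpha_\gamma$ and with $w=16q$. By \eqref{eq:pad}, the expected number of edges added for $(g,\gamma)$ is at most
\[
t^2e^{-s^2(\Lambda-1)}+2^{-s^3}e^{16qs^2}\le(t^2+1)e^{-s/4}.
\]
So some restriction adds at most $qm(s^{16}+1)e^{-s/4}\le mt^{-10}/2$ edges.
\end{proof}

\subsection{A Codegree Test}

Let $e$ be a set of $k-2$ labels and $W$ a set of $w$ other labels. The procedure $\textsc{Test}(e,W)$ probes $e\cup\{x,z\}$ for all distinct $x,z\in W$. It sets $M_{xz}=1$ if this is an edge, and $M_{xz}=-1$ if it is not or if $x=z$. The test \emph{passes} if
\[
\sum_{z\in W}M_{xz}M_{x'z}\le\frac w{8q}\qquad\text{for all distinct }x,x'\in W.
\]
It uses at most $w^2$ probes and $O(kw^3)$ time.

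\begin{claim}\label{cl:test}
Let $w$ be large in terms of $q$.
\begin{itemize}
\item[(i)] If the test passes, then every $A\subseteq W$ with $|A|\ge w/(4q)$ contains $x,z$ such that $e\cup\{x,z\}$ is an edge.
\item[(ii)] If the probed sets are edges independently with probability $1/2$, then the test fails with probability at most $\exp(-w^{3/4})$.
\end{itemize}
\end{claim}

\begin{proof}
If $A$ violates (i), then $M_{xz}=-1$ on $A\times A$, so
\[
|A|^3\le\sum_{z\in W}\Big(\sum_{x\in A}M_{xz}\Big)^2\le|A|w+|A|^2\frac w{8q}.
\]
Thus $|A|\le4q+w/(8q)<w/(4q)$, a contradiction. For (ii), the products $M_{xz}M_{x'z}$ with $z\notin\{x,x'\}$ are independent uniform signs. By Hoeffding's inequality the failure probability is at most $w^2\exp(-w/(512q^2))$.
\end{proof}

\subsection{The Finder}

Split the labels into three parts: $J=100q^{k+3}$ disjoint \emph{groups} of $k+2$ labels, a \emph{pool} of $10qt_d$ labels, and a \emph{reserve} of $2km$ labels. By \eqref{eq:m}, we have both $N\le q^{O(k)}$ and $N=O_q(km)$. The finder has three stages. The first only guesses colors, and the other two certify the guess.

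\paragraph{Stage 1.} In each group, probe the $k$-subsets until an edge is found. Call the group \emph{empty} if it has no edge. A label outside a group \emph{matches} the group if it forms no edge with any $k-1$ of its labels. Go through the empty groups in order, and keep a group if its first label matches none of those kept so far. Stop when $q$ groups are kept, and give up if this never happens. Put each label of the pool in class $a$ if the $a$th kept group is the first one it matches. Give up unless every class receives at least $2t_d$ labels.

Choose a set $D_a$ of size $t_d$ in each class $a$. Put $X_d=D_1$ and $Y_d=D_2$. For $1\le i<d$, choose sets $X_i$ in class $1$ and $Y_i$ in class $2$ of size $t_i$, disjoint from each other and from the sets $D_a$.

\paragraph{Stage 2.} Let $\cP_a$ be the family of $r$-subsets of $D_a$ given by Claim \ref{cl:hit} with $\alpha=1/q+1/(2q^2)$ and $\beta=1/q+1/(4q^2)$. For all $a\ne a'$, all $f\in\cP_a$ and all $y\in D_{a'}$, run $\textsc{Test}(f\cup\{y\},D_a\setminus f)$. Give up if any test fails.

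\paragraph{Stage 3.} Let $F_0$ be a copy of $G_0$. For $1\le i<d$, let $F_i$ consist of two copies of $B_i$, one with $Z_i$ placed on $X_i$ and one with $Z_i$ placed on $Y_i$. All other non-isolated vertices are placed on distinct labels of the reserve. There is room, since $F_0,\dots,F_{d-1}$ have at most $2m$ edges in total.

To \emph{try} an $r$-set $g$ at level $l$, run $\textsc{Test}(g\cup\{y\},X_l)$ for every $y\in Y_l$. The try succeeds if all these tests pass. For each $0\le i<d$ and each edge $g$ of $F_i$, try $g$ at levels $i+1,i+2,\dots,d$ until a try succeeds. Give up if none does. Finally, output $\ell$ labels from each $D_a$, which is possible since $t_d>r^2\ge\ell$.

\begin{claim}\label{cl:sound}
On every input, an output of the finder is a core of the $k$-graph of edges seen.
\end{claim}

\begin{proof}
Let $\chi$ be a legal coloring of the edges seen. Suppose first that some $D_a$ is not balanced, and let $\gamma$ be a color that occupies more than a $(1/q+1/(2q^2))$-fraction of it. Some $f\in\cP_a$ has color $\gamma$ throughout, and at least $t_d/q-r\ge t_d/(4q)$ labels of $D_a\setminus f$ have color $\gamma$. Let $y\in D_{a'}$ with $a'\ne a$. By Stage 2 and Claim \ref{cl:test}(i), we have seen an edge $f\cup\{y,x,z\}$ with $\chi(x)=\chi(z)=\gamma$. So $\chi(y)\ne\gamma$.

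Thus $\gamma$ occurs on $D_a$ and on no other $D_{a'}$. Each other $D_{a'}$ uses at most $q-1$ colors, so it is not balanced either, as $1/(q-1)>1/q+1/(2q^2)$. By the same argument, each of $D_1,\dots,D_q$ has a color that occurs on none of the others. There are only $q$ colors, so the sets are monochromatic in distinct colors, as required.

It remains to rule out that all the $D_a$ are balanced. Observe that if a try of $g$ at level $l$ succeeds and both $X_l$ and $Y_l$ are balanced, then $g$ is not monochromatic. Indeed, if $g$ had color $\gamma$, we could choose $y\in Y_l$ of color $\gamma$. Claim \ref{cl:test}(i) would then give an edge $g\cup\{y,x,z\}$ of color $\gamma$.

Now $X_d$ and $Y_d$ are balanced. If $X_l$ and $Y_l$ are balanced for all $l>i$, then $\chi$ is legal on $F_i$ by the observation. For $i\ge1$, Lemma \ref{lem:gadget} shows that $X_i$ and $Y_i$ are balanced too. By induction $\chi$ is legal on $F_0$, which is impossible.
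\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:optimal}]
We analyze the finder on $\G_N$. By \emph{cost} we mean the number of probes plus $1/k$ times the running time. All $o(1)$ terms are for fixed $q$ and $k\to\infty$.

\emph{Stage 1.} With probability at least $1-qe^{-100q}\geq0.99$, each color of $\sigma$ fills some group. A mixed group has at least $\binom k2\ge k^2/4$ mixed $k$-subsets, so it is empty with probability at most $2^{-k^2/4}$. A label matches a monochromatic group of its own color always, and one of another color with probability $2^{-\binom{k+2}3}\le2^{-k^2}$. Since $N\le q^{O(k)}$, a union bound shows that with probability $1-o(1)$ no mixed group is empty and no such false match exists. Also, with probability $1-o(1)$ the pool has at least $2t_d$ labels of each color. So with probability $0.99-o(1)$, Stage 1 does not give up and splits the pool exactly according to $\sigma$. In this case we call it \emph{correct}.

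A group all of whose $k$-subsets are mixed takes at most two probes in expectation. Any other group takes at most $(k+2)^2$ probes, and a group is of this kind with probability at most $(k+2)^2q^{1-k}$. So the expected cost of examining the groups is $O(J)=O_q(m)$. The expected number of empty groups is at most $J(q^{-k-1}+2^{-k^2/4})=O_q(1)$. The rest of the stage therefore has expected cost $O_q(k^{O(1)})=O_q(m)$.

Now condition on $\sigma$ and on the answers in a correct Stage 1. Every set probed later avoids the groups, so it was not probed in Stage 1. It also meets two different classes of the pool, so it is mixed. Hence Claim \ref{cl:test}(ii) applies to each possible test.

\emph{Stage 2.} As $t_d\le r^4$, the number of tests is at most
\[
q^2t_d^2\,q^r\big(1+\tfrac1{4q}\big)^{-r}\le m/t_d^3 .
\]
Their total cost is $O(m)$. Each has $w\ge r^2/2$, so by \eqref{eq:m} they all pass with probability $1-o(1)$.

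\emph{Stage 3.} A try at level $l$ costs $O(t_l^4)$ and fails with probability at most $t_l\exp(-t_l^{3/4})$. After its first try, an edge reaches level $l+1$ only if it fails at level $l$. So the expected cost of an edge of $F_i$ is
\[
O\Big(t_{i+1}^4+\sum_{l>i}t_l^8\cdot t_l\exp(-t_l^{3/4})\Big)=O(t_{i+1}^4).
\]
By Lemma \ref{lem:gadget}, the expected cost of the stage is
\[
O\Big(m\,t_1^4+\sum_{1\le i<d}m\,t_i^{-10}\cdot t_i^8\Big)=O_q(m).
\]
The probability that some edge fails at level $d$ is at most $2m\,t_d\exp(-t_d^{3/4})=o(1)$.

Finally, make the finder give up if Stage 1, or Stages 2 and 3 together, exceed $100$ times the above bound on their expected cost. By Markov's inequality this adds at most $0.02$ to the probability of giving up. The cost is now always $O_q(m)$, and there is an output with probability $0.97-o(1)>3/4$. Together with Claim \ref{cl:sound}, this proves the lemma.
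\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k\ge k_0(q)$ use the finder of Lemma \ref{lem:optimal}. For smaller $k$ use that of Lemma \ref{lem:simple}, for which $Q$ and $\tau$ are then $O_q(1)$. In both cases $N\le q^{O(k)}$, so \eqref{eq:n} holds. The theorem follows from Lemma \ref{lem:oracle}, since $kq^2\log^2(kq)=O_q(m)$ by \eqref{eq:m}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

The idea is that the edges seen in two calls must prove the relation between the two answers. A few copies of such a proof form a $k$-graph that is not $q$-colorable.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $m=m(k,q)$. By Lemma \ref{lem:good}, applied with the finder of Lemma \ref{lem:simple}, at least half of the members of $\T_n$ are good. Fix a good $\hyp$ and distinct vertices $u,v$. Call the oracle on $u$ and then on $v$. Since $\hyp$ is uniquely colorable, the answers are equal exactly when $u$ and $v$ lie in the same class.

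Consider an execution of these two calls that has positive probability and makes at most $m$ probes. Let $U$ consist of $u$, $v$ and all probed vertices, and let $F$ be the $k$-graph on $U$ formed by the edges found. We claim that every legal coloring $\chi$ of $F$ has $\chi(u)=\chi(v)$ exactly when the two answers are equal.

By \eqref{eq:m} we have $n-|U|\ge q^2k$. Extend $\chi$ to $V$ so that each color occurs at least $qk$ times outside $U$. Let $\hyp'$ consist of $F$ and all $k$-sets that are not contained in $U$ and are not monochromatic under $\chi$. Then $\chi$ is legal for $\hyp'$.

It is also the only legal coloring, up to renaming. Indeed, any legal $\chi'$ gives a common color $\gamma_a$ to some $k-1$ vertices of $\chi^{-1}(a)\setminus U$. Every vertex outside $\chi^{-1}(a)$ forms an edge with these, so $\chi'$ uses $\gamma_a$ only inside $\chi^{-1}(a)$. The colors $\gamma_a$ are therefore distinct, and $\chi'$ equals $\gamma_a$ on all of $\chi^{-1}(a)$. Finally, $\hyp'$ and $\hyp$ agree on every probe made, so the same execution has positive probability on $\hyp'$. The oracle must be correct on $\hyp'$, and the claim follows.

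Suppose that $u$ and $v$ lie in different classes of $\hyp$. Take $q+1$ vertices, and attach a copy of $F$ to each pair of them, with the pair playing the roles of $u$ and $v$. The result is not $q$-colorable, so $|E(F)|\ge m/\binom{q+1}2\ge m/q^2$.

Suppose instead that $u$ and $v$ lie in the same class. Take $k-1$ copies of $F$ that share only $u$, and add the edge consisting of $u$ and the $k-1$ copies of $v$. Again the result is not $q$-colorable. So $|E(F)|\ge(m-1)/(k-1)\ge m/k$, where we used $m\ge k$.

For a suitable choice of $u$ and $v$, the two calls thus make at least $m/\min\{k,q^2\}$ probes with probability $1$. One of them makes at least half that many in expectation. Averaging over $\hyp$ gives the first inequality.

For the second we need $m\ge q^k/(6k)$, which follows from an argument of Alon \cite{Alon}. If $q\le6k$, use \eqref{eq:m}. Otherwise put $x=\lfloor q/k\rfloor\ge q/(2k)$, and color a $k$-graph with fewer than $q^k/(6k)$ edges at random with $q-x$ colors. The expected number of monochromatic edges is at most $eq/(6k)<x$. So for some such coloring we can repair all of them by recoloring at most $x$ vertices, each with its own new color.
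\end{proof}

\section{Proof of Lemma \ref{lem:good}}\label{sec:proofgood}

For a partition $\Pi=\{V_1,\dots,V_q\}$ of $V$, let $\T_\Pi$ be the set of $k$-graphs with no edge inside a class. In a uniform member of $\T_\Pi$, the mixed $k$-sets are edges independently with probability $1/2$. We first treat this model. All estimates below use \eqref{eq:n}.

\begin{fact}[McDiarmid \cite{McDiarmid}]
Let $f$ be a function of independent random variables, and suppose that changing the $i$th variable changes $f$ by at most $c_i$. Then $\Pr[f\le\E f-x]\le\exp(-2x^2/\sum_ic_i^2)$ for all $x>0$.
\end{fact}

\begin{lemma}\label{lem:planted}
Let $\Pi$ be even and let $\hyp$ be uniform in $\T_\Pi$. Then $\hyp$ is good with probability at least $1-\exp(-n^{3/4})$, and $\E\,q^{2z(\hyp)}\le n$.
\end{lemma}

\begin{proof}
We check the three items of Definition \ref{def:good} for the partition $\Pi$.

A random $\phi$ is injective except with probability $N^2/n$. The classes of $\phi(1),\dots,\phi(N)$ are within total variation distance $Nqn^{-1/4}$ of uniform. Comparing with $\G_N$ gives $\E\,p(\hyp)\ge2/3$. A fixed $k$-set lies in the image of $\phi$ with probability at most $(N/n)^k$, so changing its status changes $p(\hyp)$ by at most this amount. The squares of these bounds sum to at most $(N^2/n)^k\le N^4/n^2$. By McDiarmid's inequality,
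\begin{equation}\label{eq:i}
\Pr[p(\hyp)<1/2]\le\exp(-n^{3/2}).
\end{equation}

Next fix sequences $K_a\subseteq V_a$ as in item (ii). The vertices outside $K$ are unsorted independently, each with probability at most $q2^{-b}$. Since $2q^32^{-b}\le\eps/4$,
\[
\E\big[q^{2U_K}\one_{U_K>\eps n}\big]\le2^{-\eps n}\,\E\big[(2q^2)^{U_K}\big]\le2^{-\eps n}(1+\eps/4)^n\le2^{-\eps n/2}.
\]
There are at most $n^{q\ell}\le n^N$ choices of $K$, so
\begin{equation}\label{eq:ii}
\E\sum_Kq^{2U_K}\one_{U_K>\eps n}\le\exp(-n^{4/5}).
\end{equation}
In particular, item (ii) fails with probability at most $\exp(-n^{4/5})$.

For $a\ne a'$, let $\omega_{aa'}$ count the vertices of $V_a$ that form an edge with fewer than a third of the $(k-1)$-subsets of $V_{a'}$. There are at least $n/(2q)$ such subsets. By Hoeffding's inequality, each vertex of $V_a$ is counted with probability at most $e^{-n/(36q)}$, and these events are independent. So item (iii) fails with probability at most $nqe^{-n/(36q)}$. With \eqref{eq:i} and \eqref{eq:ii}, this proves the first assertion.

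The number $\omega$ of weak vertices is at most $q^2\max_{a\neq a'}\omega_{aa'}$. Hence
\begin{equation}\label{eq:iii}
\E\,q^{2\omega}\le\sum_{a\ne a'}\E\,q^{2q^2\omega_{aa'}}\le q^2\big(1+q^{2q^2}e^{-n/(36q)}\big)^n\le2q^2 .
\end{equation}
Every core $K$ of $\hyp$ can be indexed so that $K_a\subseteq V_a$. It leaves at most $U_K$ vertices unsettled. If $U_K\le\eps n$, then by Claim \ref{cl:spread} it leaves at most $\omega$. Therefore
\[
q^{2z(\hyp)}\le q^{2n}\one_{p(\hyp)=0}+\sum_Kq^{2U_K}\one_{U_K>\eps n}+q^{2\omega}.
\]
By \eqref{eq:i}, \eqref{eq:ii} and \eqref{eq:iii}, the expectation of the right side is at most $2+2q^2\le n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
For even $\Pi$, at least half of the members of $\T_\Pi$ are good. A good $k$-graph is uniquely colorable, so it belongs to only one $\T_\Pi$. Thus
\[
\sum_{\Pi\text{ even}}|\T_\Pi|\le2|\T_n| .
\]

Now let $\Pi$ be a partition, possibly with empty classes, whose largest and smallest classes differ in size by $\Delta>n^{3/4}$. Move $\lfloor\Delta/4\rfloor$ vertices, one at a time, from the first of these classes to the second. Before each move their sizes $x,y$ satisfy $x-y\ge\Delta/2$. The move increases the number of mixed $k$-sets by
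\[
\binom{x-1}{k-1}-\binom y{k-1}=\sum_{j=y}^{x-2}\binom j{k-2}\ge\frac\Delta2-k .
\]
The resulting partition $\Pi'$ has at least $\Delta^2/10$ more mixed $k$-sets than $\Pi$. So $|\T_\Pi|\le2^{-n^{3/2}/10}|\T_{\Pi'}|\le2^{-n^{3/2}/10}|\T_n|$.

The sets $\T_\Pi$ cover $\T_n$, and there are at most $q^n$ of them. For even $\Pi$ we use Lemma \ref{lem:planted} and the Cauchy--Schwarz inequality. For the others we use $z(\hyp)\le n$. This gives
\[
\E\big[q^{z(\hyp)}\one_{\hyp\text{ is not good}}\big]\le2\sqrt{n\exp(-n^{3/4})}+q^{2n}2^{-n^{3/2}/10}\le\exp(-n^{2/3}).\qedhere
\]
\end{proof}

\end{document}
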